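\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Yes}{{\sf Yes}}

\begin{document}

\title{How Much Space It Takes\\ to Approximate a Set of Unknown Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A filter stores a growing set and answers membership queries with no false negatives and with false positive rate $\epsilon$. Pagh, Segev and Wieder (FOCS '13) proved that a filter whose space follows the current size $n$ of the set needs $\Omega(\log\log n)$ extra bits per element. Liu, Yin and Yu (ICALP '20) found the leading constant when $\epsilon=o(1)$. For fixed $\epsilon$ it remained open, and even for small $\epsilon$ the known bounds differed by an unbounded number of bits per element. We obtain the following results for every $\epsilon$ bounded away from $1$:
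\begin{itemize}
\item We determine the optimal space to within $0.45$ bits per element. If $n$ ranges over $[n_0,N]$ and $L=\ln(N/n_0)$ is large then, under mild conditions on the endpoints, the optimal number of bits per element is
\[ (1-\epsilon)\Big(\log\frac{L\ln L}{1-L^{-\epsilon}}+\kappa\Big),\qquad 0.83\le\kappa\le1.28 . \]
\item We characterize, up to $O(1)$ bits per element, all achievable nondecreasing bounds on the number of bits per element. In particular, for fixed $\epsilon$ and with no information on the size, the optimal space is $(1-\epsilon)n(\log\log n+2\log\log\log n)\pm O(n)$ bits.
\item For sizes polynomially related to the universe size $u$, and for $\log(1/\epsilon)\le(\log u)^{1/4}$, we attain the optimum up to $O(n)$ bits with constant-time operations in the worst case.
\end{itemize}
\end{abstract}

\section{Introduction}

An approximate membership data structure, or \emph{filter}, represents a subset $S$ of a universe $U$ of size $u$. It must answer $\Yes$ on every element of $S$, and it may answer $\Yes$ on any other fixed element with probability at most $\epsilon$. If the size $n$ of $S$ is given in advance then $n\log(1/\epsilon)+O(n)$ bits suffice, even when the elements arrive one at a time. For large universes this is optimal up to the $O(n)$ term \cite{Bloom70,CFGMW78}.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural logarithm.}

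\paragraph{Sets of unknown sizes.} Pagh, Segev and Wieder \cite{PSW13} asked for filters whose space is small at all times relative to the \emph{current} size of the set. Suppose that a filter uses at most $\beta n$ bits after $n$ insertions for all $n\in[n_0,N]$, and let $L=\ln(N/n_0)$. Their main theorem says that if $\sqrt N\le n_0$ and $N\le\epsilon u$, then for every integer $k\ge2$
\begin{equation}\label{eq:psw}
\beta\ge\Big(1-\frac1k\Big)\Big(\log\frac1\epsilon+(1-9\epsilon)\log\frac{L}{\ln k}-O(1)\Big).
\end{equation}
They also gave a filter with $(1+o(1))\log(1/\epsilon)+O(\log\log n)$ bits per element, and asked for the constant in front of $\log\log n$. The best upper bound that we know of is due to Liu, Yin and Yu \cite{LYY20}. It is $\log(1/\epsilon)+\log\log n+O(\log\log\log u)$ bits per element, with constant-time operations.

\paragraph{The remaining gap.} These two bounds have the same leading term when $\epsilon=o(1)$. For fixed $\epsilon$ they differ by $\Theta(\log\log n)$ bits per element, and for $\epsilon\ge1/9$ the bound \eqref{eq:psw} does not grow with $n$ at all. For no value of $\epsilon$ do they determine the space up to $O(n)$ bits.

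\subsection{Our Contributions}

Throughout the paper $0<\epsilon\le\epsilon_0$, where $\epsilon_0<1$ is an arbitrary constant on which hidden constants may depend. Subject to this, $\epsilon$ may vary with the other parameters. Our first result replaces \eqref{eq:psw} with a bound that is tight to within less than half a bit.

\begin{theorem}[Optimal space]\label{thm:main}
Let $n_0\le N\le\epsilon u$ be integers such that $L=\ln(N/n_0)$ exceeds a sufficiently large constant and $n_0\ge\log^{10}(L/\epsilon)$. Let $\beta^*$ be the infimum of all $\beta$ for which some filter with false positive rate $\epsilon$ uses at most $\beta n$ bits after $n$ insertions, for all $n\in[n_0,N]$. Then
\[ 0.83\ \le\ \frac{\beta^*}{1-\epsilon}-\log\frac{L\ln L}{1-L^{-\epsilon}}\ \le\ 1.28 . \]
The lower bound holds even for expected space, and the upper bound holds on every execution.
\end{theorem}

When $\epsilon\ln L\to0$, the theorem gives $\log(L/\epsilon)+0.83-o(1)\le\beta^*\le\log(L/\epsilon)+1.28+o(1)$. For fixed $\epsilon$, $n_0=u^\delta$ with a constant $0<\delta<1$, and $N=\epsilon u$, it gives
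\[ \beta^*=(1-\epsilon)(\log\log u+\log\log\log u)\pm O(1). \]
So the constant asked for in \cite{PSW13} is $1-\epsilon$. For fixed $\epsilon$, neither the earlier lower bound nor the earlier upper bound has the right leading term.

Our second result allows the number of bits per element to grow with $n$, and covers all sizes from $1$ to $u$. Let $0\le i_0\le i_1\le\log u$ be integers. A filter has \emph{profile} $(b_i)_{i_0\le i\le i_1}$ if it has false positive rate $\epsilon$ and, whenever $n\le u$ and $i=\lfloor\log n\rfloor\in[i_0,i_1]$, its expected space after $n$ insertions is at most $(1-\epsilon)nb_i$ bits.

\begin{theorem}[Achievable profiles]\label{thm:profile}
There is a constant $C$ for which the following holds. Let $1\le b_{i_0}\le\dots\le b_{i_1}$, let $I=\{i:i+b_i\le\log u\}$, and consider the condition
\begin{equation}\label{eq:criterion}
\sum_{k\in I,\ k\ge i}2^{-b_k}\le\min\Big\{\epsilon,\frac1{b_i}\Big\}\qquad\text{for all }i\in I .
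\end{equation}
If some filter has profile $(b_i-C)$, then \eqref{eq:criterion} holds. If \eqref{eq:criterion} holds, then some filter has profile $(b_i+C)$.
\end{theorem}

The bound $\epsilon$ in \eqref{eq:criterion} is what a union bound over the scales would suggest. The additional bound $1/b_i$ singles out one optimal growth rate.

\begin{corollary}[No information on the size]\label{cor:universal}
Fix $\epsilon$, and let $f(n)=(1-\epsilon)n(\log\log n+2\log\log\log n)$. Some filter uses expected space at most $f(n)+O(n)$ for all $16\le n\le u$. Conversely, for every sufficiently large $i$ with $2i^2\le\log u$, every filter uses expected space at least $f(n)-O(n)$ for some $n\in[2^i,2^{i^2+1})$. The hidden constants depend only on $\epsilon$.
\end{corollary}

The upper bounds above use free random hash functions and ignore running time, as the lower bounds allow. Our last result does neither.

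\begin{theorem}[Constant time]\label{thm:time}
Let $0<\delta<1$ be a constant, let $w=\lceil\log u\rceil$, and suppose that $\log(1/\epsilon)\le w^{1/4}$. There is a filter with false positive rate $\epsilon$ that supports insertions and queries in constant time in the worst case, and that after any number $n$ of insertions uses at most
\[ (1-\epsilon)\,n\big(\log w+\log(1/\epsilon+\log w)\big)+O(n+u^\delta) \]
bits, including its hash functions and precomputed tables.
\end{theorem}

Since $\ln L/(1-L^{-\epsilon})=\Theta(1/\epsilon+\log L)$, Theorem~\ref{thm:main} shows that this is optimal up to $O(n)$ bits on the range $n\ge u^\delta$.

\subsection{Related Work}

\paragraph{Lower bounds for a known capacity.} Lovett and Porat \cite{LP13} separated insertion-only filters from static ones, using the fact that the set of elements a filter is forced to accept can only grow. With deletions, Kuszmaul and Walzer \cite{KW24} proved an overhead of $\Omega(n)$ bits, and Kuszmaul, Liang and Zhou \cite{KLZ25} proved the sharp overhead $n\log e$ for $\epsilon=o(1)$. Chen, Shen and Yu \cite{CSY26} treat fixed $\epsilon$. We use two ideas from this line of work. Describing an element within the difference of two accepted sets goes back to \cite{LP13,PSW13}, and \cite{KLZ25} do this separately for each position of the sequence. Paying in relative entropy for the requirement that inserted elements be distinct appears in \cite{CSY26}.

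\paragraph{Growing filters.} Chains of filters with geometrically increasing capacities appear in \cite{ABPH07,PSW13}. Representing elements by hash prefixes of increasing lengths is the approach of \cite{PSW13,LYY20} and of practical designs such as \cite{DBP24}. Resizable retrieval with deletions is studied in \cite{KPXZZ26}. Saving space by accepting some elements without storing them is also a known idea; see, for example, \cite{BHP22}.

\paragraph{Constant-time operations.} Our second construction combines hash prefixes with small bins and a secondary structure for overflows, following \cite{ANS10,BE20}. For filters of known capacity, very precise space bounds with constant time are given in \cite{BFKKL22,BHKLZ26}.

\subsection{Overview of Our Contributions}

\paragraph{The lower bound.} Insert random elements, and let $q_t$ be the fraction of the universe that the filter is not yet committed to accepting at time $t$. Element number $j+1$ is uncommitted on arrival with probability about $q_j$. In that case, at a later time $t$ it lies in a set of density $q_j-q_t$. The state at time $t$ therefore holds about $q_j\log(q_j/(q_j-q_t))$ bits of information on this element. We add these contributions over all $j<t$, and then average over all $t$ using a potential function. The result is a Kraft-type inequality with a constant $e^{-\gamma}$, where $\gamma=0.5772\ldots$ is Euler's constant.

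The proof in \cite{PSW13} uses sequences that may repeat elements, and this makes the committed sets nested. We need correctness only on distinct elements. We call an element committed once its conditional probability of being accepted \emph{at the end} comes close to $1$. The committed set is then approximated from the state together with a few sampled continuations.

\paragraph{Construction 1: Cascades.} An element that is already a false positive does not have to be stored. It therefore pays to spend nearly all of the error budget at the start, after which only about a $1-\epsilon$ fraction of the elements is stored. The budget reserved for later must be $O(1/b)$ when a stored element costs $b$ bits, and this explains \eqref{eq:criterion}. To obtain the constant $1.28$, we run many copies whose tables fill up at staggered times.

\paragraph{Construction 2: Constant-time operations.} We pack hash prefixes into cells shorter than a machine word, with $O(1)$ bits of overhead per element. The array of cells is enlarged in place, in steps small enough that only $O(n)$ bits are unused.

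\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:lb} proves the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:profile}, and Section~\ref{sec:c1} proves the upper bounds. Section~\ref{sec:c2} proves Theorem~\ref{thm:time}. Section~\ref{sec:future} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Filters.} The input is a sequence of distinct elements of $U$, fixed independently of the filter's randomness. Expected space is maximized over input sequences. Except in Section~\ref{sec:c2}, the filter has a free read-only random tape $R$ and unlimited time. Given $R$, an insertion is a function of the state and the new element, and a query is a function of the state and the queried element. In the lower bounds these functions may also depend on the number of insertions so far. States are self-delimiting binary strings, so the entropy of a state is at most its expected length. (Dropping this convention changes a bound of $s$ bits by $O(\log s)$.) It is often convenient to measure space in nats, where one bit is $\ln2$ nats.

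\paragraph{Computational model.} Section~\ref{sec:c2} uses the word RAM with $\Theta(\log u)$-bit words and extendable arrays, as in \cite{LYY20}. We use the following consequence of \cite[Theorem~2]{LYY20}; see also \cite{DM90}. For any constant $\delta>0$ there is an insertion-only dictionary for $O(\log u)$-bit keys and values that takes constant time per operation in the worst case. It occupies $O(m\log u+u^\delta)$ bits when it has $m$ entries, and reports a failure with probability $O(1/u)$ over $O(u)$ insertions.

\paragraph{An estimate.} Let $\phi(z)=z/(1-e^{-z})$. For $z>0$ we have $1\le\phi(z)\le1+z$ and $0\le(\ln\phi)'(z)\le\min\{1/2,1/z\}$.

\begin{lemma}\label{lem:est}
Fix a real number $a$, and let $\lambda=\ln\frac{L\ln L}{1-L^{-\epsilon}}+a$. As $L\to\infty$, uniformly in $\epsilon$,
\[ \ln(L/\epsilon)+a\le\lambda=O(\ln(L/\epsilon))\qquad\text{and}\qquad e^\lambda\cdot\frac{1-e^{-\epsilon\lambda}}{\lambda}=(e^a+o(1))L . \]
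\end{lemma}

\begin{proof}
We have $\lambda=\ln(L/\epsilon)+\ln\phi(\epsilon\ln L)+a$, which gives the first claim. The left side of the second claim equals $e^aL\,\phi(\epsilon\ln L)/\phi(\epsilon\lambda)$. If $\epsilon\le1/\sqrt{\ln L}$ then $\epsilon|\lambda-\ln L|\to0$, and otherwise $\lambda/\ln L\to1$. In both cases the bound on $(\ln\phi)'$ shows that the ratio tends to $1$.
\end{proof}

\section{The Lower Bound: From Approximate Membership to a Kraft Inequality}\label{sec:lb}

For $0\le\eta\le1$ let
\[ c(\eta)=\exp\int_0^1\ln\big(\ln(1/x)+\eta\big)\,dx . \]
This function is continuous and increasing, with $c(0)=e^{-\gamma}$ and, by Jensen's inequality, $c(1)\le2$. Both of our lower bounds follow from the next theorem.

\begin{theorem}\label{thm:kraft}
Let $T\subseteq\{n_0,\dots,N\}$ with $n_0\ge1$, let $\lambda:T\to[\lambda_-,\lambda_+]$, and suppose that $N\le u/\lambda_+^4$. Consider a filter with false positive rate $\epsilon$ for up to $N$ insertions, whose expected space after $t$ insertions is at most $(1-\epsilon)t\lambda(t)$ nats for every $t\in T$. Then
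\[ \sum_{t\in T}\frac{e^{-\lambda(t)}}{t}\le\big(c(1/n_0)+o(1)\big)\cdot\frac{1-e^{-(\epsilon+N/u)\lambda_-}}{\lambda_-}, \]
where $o(1)$ tends to $0$ as $\lambda_-\to\infty$, uniformly in all other parameters.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\lambda$ be as in Lemma~\ref{lem:est} with $a=0.576$, so that $0.83\ln2<a<\gamma$. Suppose that a filter uses at most $(1-\epsilon)\lambda$ nats per element on $[n_0,N]$. Let $N'=\lfloor N/\ln^5L\rfloor$. Then $N'/u=o(\epsilon)$, and $N'\le u/\lambda^4$ because $\epsilon\lambda^4=O(\ln^4L)$. Also $n_0\to\infty$ with $L$. Theorem~\ref{thm:kraft} with $T=\{n_0,\dots,N'\}$ gives
\[ (1-o(1))Le^{-\lambda}\le(e^{-\gamma}+o(1))(1-e^{-\epsilon\lambda})/\lambda . \]
By Lemma~\ref{lem:est} this means $1\le e^{a-\gamma}+o(1)$, which is false for large $L$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:profile}]
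Suppose that a filter has profile $(b_i-C)$. Space is nonnegative, so $b_i\ge C$ for all $i$. The set $I$ is an initial segment of the indices. Fix $i\in I$, let $m=\max I$, and let $\Sigma$ be the sum in \eqref{eq:criterion}. Take $N=2^{m+1}-1$, $T=\{2^i,\dots,N\}$ and $\lambda(t)=(b_{\lfloor\log t\rfloor}-C/2)\ln2$. Then $\lambda_-\ge b_i/3\ge C/3$ and $N/u\le2^{1-b_m}\le2\Sigma$. For large $C$ we also have $2^{1-b_m}\le\lambda_+^{-4}$, so Theorem~\ref{thm:kraft} applies. The sum of $1/t$ over a dyadic block is at least $\ln2$, and hence
\[ 2^{C/2}\ln2\cdot\Sigma\le3\min\{\epsilon+2\Sigma,\ 3/b_i\}. \]
Once $2^{C/2}\ln 2\ge9$, this implies $\Sigma\le\min\{\epsilon,1/b_i\}$.
\end{proof}

We prove Theorem~\ref{thm:kraft} in two steps. Section~\ref{sec:info} bounds the space at each time in terms of a single nonincreasing sequence. Section~\ref{sec:pot} combines these bounds.

\subsection{From Filters to Nested Sets}\label{sec:info}

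\begin{lemma}\label{lem:master}
Let $N<u$ and $0<\theta<1$, and suppose that $\epsilon'=(\epsilon+N/u)/(1-\theta)<1$. Let $K$ be a positive integer and $\zeta=(1-\theta)^K$. For every filter with false positive rate $\epsilon$ for up to $N$ insertions, there are numbers $1\ge q_0\ge\dots\ge q_N\ge1-\epsilon'$ such that for all $1\le t\le N$ its expected space $s_t$ after $t$ insertions, in nats, satisfies
\[ \frac{s_t}{t}+K\ln\frac{u}{u-N}\ \ge\ \frac{q_t}{t}\sum_{j=0}^{t-1}\ln\frac{q_t}{q_j-q_t+\zeta}. \]
\end{lemma}

\begin{proof}
Insert a uniformly random sequence $X_1,\dots,X_N$ of distinct elements. Let $M_t$ be the state at time $t$, and let $Y$ be the set of elements accepted at time $N$. For $x\in U$ and $0\le t\le N$ define
\[ f_t(x)=\Pr[x\in Y\mid R,X_{\le t}],\qquad A_t=\Big\{x:\max_{j\le t}f_j(x)\ge1-\theta\Big\},\qquad q_t=1-\frac{\Ex|A_t|}{u}. \]
The sets $A_t$ are nested. Each $A_t$ is determined by $(R,X_{\le t})$ and contains $X_1,\dots,X_t$. For every $x$, the sequence $f_t(x)$ is a nonnegative martingale with mean at most $\epsilon+N/u$. Doob's maximal inequality gives $\Pr[x\in A_N]\le\epsilon'$, so $q_N\ge1-\epsilon'$.

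Fix $t$. Given $(R,X_{\le t})$, draw $K$ independent continuations $F_1,\dots,F_K$, each a uniformly random sequence of $N-t$ distinct elements outside $X_{\le t}$. Let $W=(M_t,F_1,\dots,F_K)$. Run the filter from $M_t$ on each continuation, and let $\hat A$ be the intersection of the $K$ final accepted sets. Then $\hat A$ is determined by $(R,W)$ and contains $X_1,\dots,X_t$. Conditioned on $(R,X_{\le t})$, an element $x\notin A_t$ lies in $\hat A$ with probability $f_t(x)^K\le\zeta$. Therefore
\begin{equation}\label{eq:diff}
\Ex|\hat A\setminus A_j|\le(q_j-q_t+\zeta)u\qquad\text{for all }j\le t .
\end{equation}

We now bound $I(X_{\le t};W\mid R)$ from both sides. The continuations are conditionally independent given $X_{\le t}$, and $R$ is independent of $(X_{\le t},F_1,\dots,F_K)$. Hence
\[ I(X_{\le t};W\mid R)\le H(M_t\mid R)+K\,I(X_{\le t};F_1)\le s_t+Kt\ln\frac u{u-N}, \]
where we used $I(X_{\le t};F_1)=\sum_{j<t}\ln\frac{u-j}{u-(N-t)-j}$.

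By the chain rule, the same quantity equals $\sum_{j<t}I(X_{j+1};W\mid R,X_{\le j})$. The $j$th term is the relative entropy between the laws of $(R,X_{\le j},W,X_{j+1})$ and $(R,X_{\le j},W,X')$, where, given $(R,X_{\le j},W)$, the element $X'$ is uniform outside $X_{\le j}$. Classify the last coordinate as lying in $A_j$, in $\hat A\setminus A_j$, or in neither. Under the two laws, these classes have probabilities $(1-\alpha,\alpha,0)$ and $(1-\alpha,\alpha',\alpha-\alpha')$, where
\[ \alpha=\frac{q_ju}{u-j}\ge q_t,\qquad\alpha'=\frac{\Ex|\hat A\setminus A_j|}{u-j}\le\alpha . \]
By the data processing inequality and \eqref{eq:diff}, the $j$th term is at least
\[ \alpha\ln\frac\alpha{\alpha'}\ge q_t\ln\frac\alpha{\alpha'}\ge q_t\ln\frac{q_t}{q_j-q_t+\zeta}. \]
Summing over $j$ proves the lemma.
\end{proof}

\subsection{A Potential Argument for Nested Sets}\label{sec:pot}

We use the following counting bound.

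\begin{lemma}\label{lem:count}
If $v_0\ge\dots\ge v_N\ge0$ and $0<x<1$, then
\[ \sum_{t=n_0}^N\frac{v_{\lfloor xt\rfloor}-v_t}{t}\le\Big(\ln\frac1x+\frac1{n_0}\Big)v_0 . \]
\end{lemma}

\begin{proof}
The decrement $v_{j-1}-v_j$ is counted for those $t$ with $\max\{j,n_0\}\le t<j/x$. The first such $t$ has $1/t\le1/n_0$, and the sum of $1/t$ over the others is at most $\ln(1/x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kraft}]
Apply Lemma~\ref{lem:master} with $\theta=\lambda_+^{-2}$ and $K=\lceil2\lambda_+^3\rceil$. Then
\[ \zeta\le e^{-2\lambda_+},\qquad\epsilon'=\epsilon+O(\lambda_+^{-2}),\qquad K\ln\frac u{u-N}=O(1/\lambda_+). \]
In particular $\epsilon'$ is bounded away from $1$, and for $t\in T$ the left side in Lemma~\ref{lem:master} is at most $(1-\epsilon')(\lambda(t)+o(1))$. Put
\[ r_t=\frac{q_t}{1-\epsilon'}-1,\qquad r^*=\frac{\epsilon'}{1-\epsilon'},\qquad\zeta'=\frac\zeta{1-\epsilon'},\qquad\Delta_t(x)=r_{\lfloor xt\rfloor}-r_t, \]
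so that $0\le r_t\le r^*$. Dividing the inequality of Lemma~\ref{lem:master} by $q_t$ gives
\[ \frac{\lambda(t)}{1+r_t}+o(1)\ge-\int_0^1\ln(\Delta_t(x)+\zeta')\,dx . \]
Let $\psi(r)=\exp(-\lambda_-r/(1+r))$. Since $\lambda(t)/(1+r_t)\le\lambda(t)+\ln\psi(r_t)$, we get
\begin{equation}\label{eq:point}
e^{-\lambda(t)}\le(1+o(1))\exp\int_0^1\ln\big(\psi(r_t)(\Delta_t(x)+\zeta')\big)\,dx .
\end{equation}

Our potential is $\Psi(r)=\int_0^r\psi(y)\,dy$. From $\psi(r+y)\ge\psi(r)e^{-\lambda_-y}$ and $1-e^{-z}\ge z/(1+z)$ we obtain, for $r,\Delta\ge0$,
\begin{equation}\label{eq:inc}
\Psi(r+\Delta)-\Psi(r)\ge\frac{\psi(r)\Delta}{1+\lambda_-\Delta}.
\end{equation}
Let $D_t(x)=\Psi(r_{\lfloor xt\rfloor})-\Psi(r_t)$. As $\psi\le1$, inequality \eqref{eq:inc} implies
\begin{equation}\label{eq:swap}
\psi(r_t)(\Delta_t(x)+\zeta')\le(1+\lambda_-\Delta_t(x))(D_t(x)+\zeta').
\end{equation}

Call $t\in T$ \emph{bad} if $\int_0^1\Delta_t(x)\,dx>\lambda_-^{-2}$, and \emph{good} otherwise. Integrating Lemma~\ref{lem:count} over $x$ shows that $\sum_{t\text{ bad}}1/t\le2r^*\lambda_-^2$. By \eqref{eq:inc} we have $\Psi(r^*)\ge r^*/(1+\lambda_-r^*)$, and so
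\[ \sum_{t\text{ bad}}\frac{e^{-\lambda(t)}}t\le2r^*\lambda_-^2e^{-\lambda_-}=o(\Psi(r^*)). \]

For good $t$, we have $\int_0^1\ln(1+\lambda_-\Delta_t(x))\,dx\le1/\lambda_-$. Let $\eta=\max\{1/n_0,1/\lambda_-\}$ and $\omega(x)=\ln(1/x)+\eta$. By \eqref{eq:point}, \eqref{eq:swap} and Jensen's inequality,
\begin{align*}
e^{-\lambda(t)}&\le(1+o(1))\,c(\eta)\exp\int_0^1\ln\frac{D_t(x)+\zeta'}{\omega(x)}\,dx\\
&\le(1+o(1))\,c(\eta)\Big(\int_0^1\frac{D_t(x)}{\omega(x)}\,dx+\frac{\zeta'}\eta\Big).
\end{align*}
The term $\zeta'/\eta=O(\lambda_-e^{-2\lambda_+})$ is $o(e^{-\lambda(t)})$, so it can be absorbed into the left side. Lemma~\ref{lem:count} with $v_t=\Psi(r_t)$ gives $\sum_tD_t(x)/t\le\omega(x)\Psi(r^*)$ for every $x$. Adding the good and the bad times,
\[ \sum_{t\in T}\frac{e^{-\lambda(t)}}t\le\big(c(1/n_0)+o(1)\big)\Psi(r^*). \]
Finally, the substitution $s=r/(1+r)$ gives
\[ \Psi(r^*)=\int_0^{\epsilon'}\frac{e^{-\lambda_-s}}{(1-s)^2}\,ds=(1+o(1))\frac{1-e^{-\epsilon'\lambda_-}}{\lambda_-}, \]
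because $(1-s)^{-2}=1+O(s)$ and the mean of $s$ under the weight $e^{-\lambda_-s}$ is at most $1/\lambda_-$. By concavity, replacing $\epsilon'$ with $\epsilon+N/u$ changes the last expression by a factor of at most $1/(1-\theta)$.
\end{proof}

\section{Construction 1: Cascades}\label{sec:c1}

\paragraph{The basic construction.} A \emph{cascade} consists of a random set $Z\subseteq U$ and a sequence of tables. The set $Z$ is read from the random tape, and omits each element independently with some probability $q$. Table $i$ has a capacity $k_i$, an integer ratio $M_i\ge2$, and an independent uniformly random function $h_i:U\to\{1,\dots,k_iM_i\}$. It stores a set $Z_i$ of at most $k_i$ hash values, initially empty. The first table that is not full is \emph{active}.

A query on $x$ returns $\Yes$ if $x\in Z$ or if $h_i(x)\in Z_i$ for some $i$. To insert $x$, we first query it. If the answer is $\Yes$ we do nothing, and otherwise we add $h_i(x)$ to the active table $i$. There are no false negatives. Let
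\[ q_i=q\prod_{j<i}(1-1/M_j). \]
Suppose that table $i$ is active. Conditioned on the entire past, an element that has not been inserted is rejected with probability between $q_{i+1}$ and $q_i$. This controls both the false positive rate and the rate at which values are stored.

The state is encoded as the number $k$ of stored values, which determines the size of each table, followed by the index of each $Z_i$ among the sets of its size. A table holding $k'\ge1$ values takes
\begin{equation}\label{eq:table}
\ln\binom{k_iM_i}{k'}\le k'\ln(eM_i)+k'\ln(k_i/k')
\end{equation}
nats. Our capacities grow geometrically, so the counter and the rounding add $O(\log(k+2))$ bits.

\subsection{Achieving Every Feasible Profile}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:profile}]
Use tables $i_0,\dots,i_1$, with $k_{i_0}=2^{i_0+1}-1$ and $k_i=2^i$ for $i>i_0$. After $n\ge2^{i_0}$ insertions, only tables $i\le\lfloor\log n\rfloor$ are nonempty. For $i\in I$ let $M_i=\lceil2^{b_i+1}\rceil$. For $i\notin I$ let $h_i$ be the identity map. Such a table causes no false positives, so we omit its factor from the products above. Its range has size $u<k_i2^{b_i}$.

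Choose $q=(1-\epsilon)/\prod_{i\in I}(1-1/M_i)$. By \eqref{eq:criterion} we have $q\le1$, and by construction the false positive rate never exceeds $\epsilon$. Let $\Sigma_i$ be the sum in \eqref{eq:criterion}, with $\Sigma_i=0$ for $i\notin I$. Then
\[ q_i\le\frac{1-\epsilon}{1-\Sigma_i/2}\le(1-\epsilon)(1+1/b_i). \]

Charge $b_i$ bits for each value stored in table $i$. By \eqref{eq:table}, and since $k'\ln(k_i/k')\le k_i$, the space after $n$ insertions is at most the total charge plus $O(n)$. If table $i$ is active, the conditional expected charge of an insertion is at most $q_ib_i\le(1-\epsilon)(b_i+1)$. The $b_i$ are nondecreasing, so the expected space is at most $(1-\epsilon)nb_{\lfloor\log n\rfloor}+O(n)$.
\end{proof}

By Azuma's inequality, the same bound holds except with probability $\exp(-\Omega(n/b_{\lfloor\log n\rfloor}^2))$.

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
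Let $b_k=\log k+2\log\log k+A$ for $k\ge4$. Then $\sum_{k\ge i}2^{-b_k}=O(2^{-A}/\log i)$, so \eqref{eq:criterion} holds when $A$ is a large constant depending on $\epsilon$. This gives the upper bound.

For the converse, let $b_k=\log k+2\log\log k-A$ for $i\le k\le i^2$. All these indices lie in $I$, and $\sum_{k=i}^{i^2}2^{-b_k}=\Omega(2^A/\log i)$. This exceeds $1/b_i$ for a large constant $A$ and all sufficiently large $i$. Hence no filter has profile $(b_k-C)$.
\end{proof}

\subsection{A Sharper Constant via Staggering}

We now prove the upper bound in Theorem~\ref{thm:main}. The last term of \eqref{eq:table} oscillates as the tables fill. We average it by running several cascades out of phase. All asymptotics in this subsection are as $L\to\infty$.

\paragraph{Parameters.} Let $\ell=5/2$, and let $g$ be the continuous $\ell$-periodic function with
\[ g(y)=(1-e^{-y})\ln\frac{e^\ell-1}{e^y-1}\qquad(0<y\le\ell). \]
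Let $\bar g$ be its mean. Substituting $z=e^y-1$ and integrating by parts,
\[ \ell\bar g=\int_0^{e^\ell-1}\frac z{(1+z)^2}\ln\frac{e^\ell-1}z\,dz=\int_0^{e^\ell-1}\frac{\ln(1+z)}z\,dz-\ell=\int_0^\ell\phi(y)\,dy-\ell . \]
Since $\phi(y)=\frac y2+\frac y2\coth\frac y2\le1+\frac y2+\frac{y^2}{12}$, it follows that
\begin{equation}\label{eq:const}
1+\bar g-\ln\ell\le1+\frac\ell4+\frac{\ell^2}{36}-\ln\ell<0.883 .
\end{equation}

Let $\lambda$ be as in Lemma~\ref{lem:est} with $a=0.885$, and let $\sigma=(1-\epsilon)\lambda$. As $0.885<1.28\ln2$, it suffices to use $\sigma n+o(n)$ nats. Note that $n_0=\Omega(\lambda^{10})$. Set
\[ q_0=1,\qquad M_i=\big\lfloor\exp(\sigma/q_i-1-\bar g)\big\rfloor,\qquad q_{i+1}=q_i(1-1/M_i). \]
Let $P=\lceil\sqrt{\ln L}\,\rceil$ and $\tau=(1-\epsilon)n_0/(4e^\ell P)$. A uniformly random function assigns each element to one of $P$ independent cascades, which handles all operations on that element. Every cascade has $Z=\emptyset$ and ratios $M_0,M_1,\dots$. In cascade $p\in\{0,\dots,P-1\}$, tables $0,\dots,i$ have total capacity $\lceil\tau e^{\ell(i+p/P)}\rceil$. During $N$ insertions only the first $J=(1+o(1))L/\ell$ tables are used.

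\paragraph{The false positive rate.} We claim that $q_J\ge q^\circ:=1-\epsilon+e^{-\lambda^2}$. We have $M_i=e^{\Omega(\lambda)}$. So, as long as $q_i\ge1-\epsilon$, we have $\sigma/q_{i+1}-\sigma/q_i=o(1)$ and
\[ \int_{q_{i+1}}^{q_i}e^{\sigma/q}\,\frac{dq}q\le\frac{q_i}{M_i}\cdot\frac{e^{\sigma/q_{i+1}}}{q_{i+1}}=(1+o(1))e^{1+\bar g}. \]
If $q_J<q^\circ$, then summing up to the first index where $q_i<q^\circ$ and using \eqref{eq:const} gives $\int_{q^\circ}^1e^{\sigma/q}\,dq/q\le(e^{0.883}+o(1))L$. On the other hand, by Lemma~\ref{lem:est},
\[ \int_{q^\circ}^1e^{\sigma/q}\,\frac{dq}q=\int_{(1-\epsilon)\lambda}^\lambda\frac{e^z}z\,dz-o(1)\ge e^\lambda\,\frac{1-e^{-\epsilon\lambda}}\lambda-o(1)=(e^{0.885}+o(1))L . \]
This contradiction proves the claim. The false positive rate is thus at most $\epsilon-e^{-\lambda^2}$.

\paragraph{The space.} Fix $n\in[n_0,N]$. Charge $\sigma/q_i$ nats for each value stored in table $i$ of any cascade, and note that $\ln(eM_i)+\bar g\le\sigma/q_i\le\lambda$. Each insertion has conditional expected charge at most $\sigma$. Let $m_p(t)$ be the number of values in cascade $p$ at time $t$. By Azuma's inequality, the following both hold except with probability $O(Pn)\exp(-n/(2\lambda^4))$:
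\begin{enumerate}
\item The total charge at time $n$ is at most $\sigma n+n/\lambda$.
\item For all $p$ and all $t\le n$, the count $m_p(t)$ is within $n/\lambda^2$ of the sum, over the first $t$ insertions, of the conditional probabilities that it increases.
\end{enumerate}

Assume that they hold. Each conditional probability lies in $[(1-\epsilon)/P,1/P]$, and $P=O(\sqrt\lambda)$. Hence $(1-\epsilon)t/(2P)\le m_p(t)\le n$ for $n/\lambda\le t\le n$. In particular, table $0$ of every cascade is full at time $n$. Moreover, the indices of all tables that are active during this period lie in one interval of length $O(\ln\lambda)$. On that interval $q_i$ varies by a factor of $1+o(1)$. Using the second property again, there is a number $m$, independent of $p$, such that $m_p(n)=(1+o(1))m$ for all $p$.

The last term of \eqref{eq:table} vanishes for full tables. For the active table of cascade $p$, the definitions of $g$ and of the capacities show that it equals
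\[ m_p(n)\Big(g\big(\ln(m_p(n)/\tau)-\ell p/P\big)+o(1)\Big). \]
As $g$ is uniformly continuous and $P\to\infty$, the sum of these terms over $p$ is a Riemann sum equal to $\bar g\sum_pm_p(n)+o(n)$. So the space is at most the total charge plus $o(n)$, which is $\sigma n+o(n)$.

\paragraph{Dealing with failures.} Since $n_0=\Omega(\lambda^{10})$, the exceptional probabilities add up to less than $e^{-\lambda^2}$ over all $n\ge n_0$. The filter counts its insertions. If its encoding is ever about to exceed the space bound, it discards its state and answers $\Yes$ from then on. The space bound now holds on every execution, and the false positive rate is at most $\epsilon$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Construction 2: Constant-Time Operations}\label{sec:c2}

In this section we prove Theorem~\ref{thm:time}, assuming as we may that $u$ is large. Let
\[ \epsilon_1=\min\{\epsilon,1/\log w\},\qquad b=\lceil\log(4w/\epsilon_1)\rceil=O(w^{1/4}). \]
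Let $B\in[b,2b)$ and $2^d\in[w^{2/3},2w^{2/3})$ be powers of two. We use two independent random polynomials $h_0,h:U\to\{0,1\}^{2w}$ over $\mathrm{GF}(2^{2w})$, of sufficiently large constant degree. They can be evaluated in constant time by splitting the operands into $O(1)$ pieces and using tables of $O(u^\delta)$ bits. We also use the dictionary from Section~\ref{sec:prelim}.

\paragraph{The basic construction.} An element $x$ with $h_0(x)<\lfloor(\epsilon-\epsilon_1)2^{2w}\rfloor$ is always accepted and never stored. The other inserted elements are \emph{core} elements. A core element $x$ is normally represented by a prefix of $h(x)$, and a query on $y$ asks whether some stored string is a prefix of $h(y)$.

Let $i_0=\lceil\delta w/2\rceil$. The first $2^{i_0}$ core insertions form \emph{stage} $i_0$, which is a single \emph{epoch}. For $i>i_0$, stage $i$ consists of core insertions $2^{i-1}+1,\dots,2^i$ and is divided into $B$ equal epochs. Let $n_e$ be the number of core insertions at the end of epoch $e$.

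Each epoch $e$, say in stage $i$, has a \emph{layout}. This is an array with one slot for each \emph{cell} $c\in\{0,1\}^{i-d}$. An element inserted into this layout is represented by the first $i+b$ bits of its hash value. Cell $c$ holds the stored strings that properly extend $c$, together with a flag indicating whether some stored string is a prefix of $c$. So each operation concerns a single cell.

Write a string in cell $c$ as $cyz$, where $z$ consists of its last $b$ bits, or of all the bits after $c$ if there are fewer than $b$. Then $|y|\le d$, and the \emph{class} $(y,|z|)$ takes at most $2^{d+1}+b$ values. To encode the cell, go through the classes in a fixed order. For each member of a class write a $1$ followed by $z$, padded to $b$ bits, and end the class with a $0$. Each slot of layout $e$ has
\[ s_e=k_e(b+1)+2^{d+1}+b+2\quad\text{bits},\qquad\text{where }k_e=n_e2^{d-i}+2^{d+1}/B\le2^{d+1}. \]
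This is enough for $k_e$ strings, the flag, and an overflow bit. The entire layout takes $n_eb+O(2^i)$ bits.

\paragraph{Overflows.} If a cell has more than $k_e$ strings, we set its overflow bit and keep its encoding in a word of an append-only array. The address of this word is stored in the dictionary under the key $(e,c)$. If an element arrives at a cell that already has $2^{d+1}$ strings, the element itself is stored in the dictionary. Every query also checks the dictionary.

Thus every cell has an encoding of $O(2^db)=O(w^{11/12})$ bits. Lookup tables of size $u^{o(1)}$ allow us to query a cell, insert into it, count its strings, or split it, in constant time. Splitting $c$ produces the cells $c0$ and $c1$. Both inherit the flag, and each string either moves to the child that it properly extends or sets the flag of the child that it equals.

\paragraph{Growing in place.} The first layout is prepared in advance. During each later epoch $e$ we convert layout $e-1$ into layout $e$, one old cell per core insertion, in decreasing order of cells. There is enough time, as $2^{i-d}\le2^{i-1}/B$. Within a stage, cell $c$ moves from offset $cs_{e-1}$ to offset $cs_e\ge cs_{e-1}$. At the start of a stage it is split, and its children are written from offset $2cs_e$ on. In this case $2k_e\ge k_{e-1}$, so $2cs_e\ge cs_{e-1}$. In neither case is an unconverted cell overwritten.

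An operation uses the old or the new layout according to whether its cell has been converted. Consecutive layouts differ in length by $O(2^i)$ bits. We can therefore extend the array during the preceding epoch, by $O(1)$ words per core insertion. After $n'\ge2^{i_0}$ core insertions, the array takes $n'b+O(n')$ bits.

\paragraph{Performance analysis.} We condition on $h_0$, which fixes the sequence of core elements. Layout $e$ is used only during epochs $e$ and $e+1$. Call one of its cells $c$ \emph{heavy} if more than $k_e$ of the first $n_{e+1}$ core elements have hash values extending $c$. Let $W_e$ be the number of these elements that fall in heavy cells. Only heavy cells overflow, so layout $e$ creates at most $2W_e$ dictionary entries.

\begin{lemma}\label{lem:heavy}
For an epoch $e$ of stage $i$, we have $W_e=O(2^i/w^2)$ except with probability $u^{-2}$.
\end{lemma}

\begin{proof}
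Let $V_c$ be the number of the first $n_{e+1}$ core elements that fall in cell $c$. Let $\nu=\Ex V_c$ and $\xi=2^d/B$. Since $n_{e+1}-n_e\le2^i/B$, we have $\nu+\xi\le k_e\le2^{d+1}$. A heavy cell has $V_c-\nu\ge\xi$, and hence $V_c\le2^{d+1}(V_c-\nu)/\xi$. Therefore
\[ W_e\le2^{d+1}F,\qquad\text{where }F=\sum_c\big((V_c-\nu)/\xi\big)^{24}. \]
Let $p$ be an even constant. If $h$ is $24p$-wise independent, then the first $p$ moments of $F$ are the same as for a fully random $h$. So we may compute them under full independence.

First, $\Ex(V_c-\nu)^{24}=O(2^{12d})$, which gives $\Ex F=O(2^{i-d}(B^2/2^d)^{12})=O(2^{i-d}/w^2)$. Next, resampling one hash value affects only two cells, whose loads have $w^{O(1)}$ moments of every fixed order. It thus changes $F$ by a random variable of $L_p$ norm $w^{O(1)}$, and the same bound holds for each difference $D_j$ of the Doob martingale of $F$. Burkholder's inequality \cite{Bur73}, in the form $\|\sum_jD_j\|_p=O_p\big((\sum_j\|D_j\|_p^2)^{1/2}\big)$, gives $\|F-\Ex F\|_p\le2^{i/2}w^{O(1)}$. Since $i\ge\delta w/2$, Markov's inequality with a large constant $p$ shows that $F\le\Ex F+2^{i-d}/w^2$ except with probability $u^{-2}$.
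\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
All operations take constant time. There are $O(Bw)$ epochs. By Lemma~\ref{lem:heavy}, except with probability $O(1/u)$, for every $i$ the dictionary has $O(B2^i/w^2)$ entries during stage $i$. The dictionary and the append-only array then take $O(2^i+u^\delta)$ bits. A moment bound of constant order for $h_0$ shows that, except with probability $O(1/u)$, for every $n\ge u^{\delta/2}$ the number of core elements among the first $n$ insertions is
\[ n'\le(1-\epsilon+\epsilon_1)n+O(n/w). \]
Since $\epsilon_1b=O(1)$, the total space is
\[ n'b+O(n+u^\delta)\le(1-\epsilon)nb+O(n+u^\delta). \]
For $n<u^{\delta/2}$ it is $O(u^\delta)$. As $b=\log w+\log(1/\epsilon+\log w)+O(1)$, this is the required bound. If the dictionary fails, or if one of the two counts above is about to exceed its bound, the filter stops changing its state and answers $\Yes$ from then on. This happens with probability $O(1/u)\le\epsilon_1/2$.

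There are no false negatives, because moving and splitting cells preserves the set of accepted hash values. Now fix an element $y$ that was not inserted. It is accepted because of $h_0$ with probability at most $\epsilon-\epsilon_1$. There are at most $w$ stages. Stage $i$ has at most $2^i$ core elements, and each stored string from that stage has at least $i-1+b$ bits. By pairwise independence, $h(y)$ extends a stored string with probability at most $w2^{1-b}\le\epsilon_1/2$. Together with the failure probability, the false positive rate is at most $\epsilon$.
\end{proof}

\section{Directions for Future Research}\label{sec:future}

We have not determined the optimal space up to $o(n)$ bits. Theorem~\ref{thm:main} confines the additive term to $[0.83,1.28]$, and we do not know whether it converges, or whether the value $\gamma\log e\approx0.833$ given by the lower bound can be attained.

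Theorem~\ref{thm:time} is tight only up to $O(n)$ bits, and it assumes $\log(1/\epsilon)\le(\log u)^{1/4}$. For smaller $\epsilon$, the filter of \cite{LYY20} is within $O(\log\log\log u)$ bits per element of our lower bound, and it would be interesting to know whether constant time forces an unbounded gap there. Finally, our lower bounds apply also to filters with deletions, but our constructions rely on elements never being removed. We leave the corresponding bounds with deletions open.

\end{document}
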